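\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}_\alpha}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hr}{\hat\rho}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of the spectral expansion\\ for stable processes on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
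Kuznetsov and Kwa\'snicki expanded the survival probability and the transition density of a stable process killed on leaving $(0,\infty)$ in explicit eigenfunctions. We give a short proof of their theorem that uses neither fluctuation theory nor Laplace inversion in time. The eigenfunction equation follows from optional stopping. Integrating it over the spectral parameter gives the complex moments of the killed process, and both expansions are read off from these moments. The argument also yields the diagonalization of the semigroup in $L^2$ and the Laplace and Mellin transforms of the eigenfunctions.
\end{abstract}

\noindent{\it Keywords}: stable process, first exit time, eigenfunction expansion, Mellin transform, double sine function

\smallskip
\noindent{\it 2020 Mathematics Subject Classification}: Primary 60G52, Secondary 60J35

\section{Introduction}

Let $X$ be Brownian motion run at twice the usual speed, and kill it at its first exit time $T_0$ from $(0,\infty)$. The survival probability and the transition density are then sine transforms:
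\[
\PP_x(T_0>t)=\frac2\pi\int_0^\infty e^{-t\lambda^2}\frac{\sin(\lambda x)}{\lambda}\,\dd\lambda,\qquad
p_t(x,y)=\frac2\pi\int_0^\infty e^{-t\lambda^2}\sin(\lambda x)\sin(\lambda y)\,\dd\lambda .
\]
Two facts about the sine account for these formulas. First, by optional stopping, $\sin(\lambda x)$ is an eigenfunction of the killed semigroup. Second, its Mellin transform $M(s)=\Gamma(s)\sin(\pi s/2)$ satisfies $M(s)M(1-s)=\pi/2$, which says that the sine transform is its own inverse.

Similar expansions were found for the Cauchy process in \cite{KKMS}, and for a class of subordinate Brownian motions containing the symmetric stable processes in \cite{Kw11}. The non-symmetric stable case is harder, because one of the two eigenfunctions involved grows exponentially. These functions were computed in \cite{Kw13}, and the expansion was proved by Kuznetsov and Kwa\'snicki \cite{KK}. Their proof identifies the Wiener--Hopf factors and uses a theorem of Rogers to obtain the densities of the supremum and infimum at an exponential time. It then continues these densities to large sectors of the Riemann surface of the logarithm, estimates them there, and inverts a Laplace transform in time along a Hankel contour.

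Two later works place the result in wider settings. Kwa\'snicki \cite{Kw25} extends the Wiener--Hopf method to processes with completely monotone jumps; his formula for the density covers the stable processes with $\alpha>3/2$ and some of those with $1<\alpha\le 3/2$. Patie and Sarkar \cite{PS} obtain $L^2$ spectral representations of self-similar Markov semigroups. They use Mellin multipliers built from the Bernstein-gamma functions of the Wiener--Hopf factors of the Lamperti exponent (see also \cite{PZ}).

The purpose of this note is to show that the two facts which explain the Brownian formulas are enough to prove the theorem of \cite{KK} in its full range of parameters. No Wiener--Hopf factor, supremum or resolvent enters the argument.

\subsection{Stable processes}

Throughout, $X$ is the L\'evy process with $\E_0[e^{\ii\xi X_t}]=e^{-t\Psi(\xi)}$, where
\[
\Psi(\xi)=|\xi|^\alpha e^{\pi\ii\alpha(1/2-\rho)\sign(\xi)},\qquad \xi\in\R .
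\]
We put $\hr=1-\rho$ and take $(\alpha,\rho)$ from the set
\[
\cA=\{0<\alpha\le2,\quad 0<\rho<1,\quad \alpha\rho\le1,\quad \alpha\hr\le1\}.
\]
This includes Brownian motion and the spectrally one-sided processes with $\alpha>1$, which are discussed separately in \cite{KK}. A hat marks objects attached to the dual process $-X$, that is, to the parameters $(\alpha,\hr)$. We write
\[
T_0=\inf\{t\ge0: X_t\le0\},\qquad P_tu(x)=\E_x[u(X_t);\,T_0>t],\qquad x>0 .
\]

Apart from scaling and the Markov property, we need two textbook facts.
\begin{itemize}
\item[(a)] For $t>0$ the variable $X_t$ has a bounded density, since $e^{-t\Psi}$ is integrable, and it has finite absolute moments of all orders in $[0,\alpha)$ \cite[Example 25.10]{Sato}. Hence the kernel of $P_t$ has a density $p_t(x,\cdot)$, and $\int_0^\infty y^{-s}p_t(x,y)\,\dd y$ is analytic for $-\alpha<\re s<1$.
\item[(b)] Hunt's switching identity \cite[Theorem II.5]{Bertoin}: $\int_0^\infty v\,P_tu\,\dd x=\int_0^\infty u\,\hat P_tv\,\dd x$ for measurable $u,v\ge0$. In particular, $P_t$ and $\hat P_t$ are mutually adjoint contractions on $L^2=L^2(0,\infty)$.
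\end{itemize}

\subsection{Main results}

Let $S(z)=S_2(z;\alpha)$ be the double sine function. Its definition and the properties that we use are listed in Appendix~\ref{app}. Put $w(z)=\ii\alpha\ln(z)/(2\pi)$ and $\vartheta=\pi\rho(1-\alpha\hr)/2$, and define
\begin{align}
g(u)&=u^{(\alpha\rho-1)/2}\,\bigl|S(1+\alpha+\alpha\hr/2+w(u))\bigr|^2, && u>0,\notag\\
F(x)&=e^{x\cos(\pi\rho)}\sin\bigl(x\sin(\pi\rho)+\vartheta\bigr)+\frac{\sqrt\alpha}{4\pi}S(-\alpha\hr)\int_0^\infty e^{-ux}g(u)\,\dd u, && x\ge0.\label{F}
\end{align}
The function $g$ is bounded and integrable (Lemma~\ref{lem:f}), so $F$ is bounded when $\rho\ge1/2$. All the statements in this section are due to Kuznetsov and Kwa\'snicki, and we keep the numbering of the arXiv version of \cite{KK}. The first is the main theorem.

\begin{theorem}\label{thm1}
Let $(\alpha,\rho)\in\cA$ and $t,x>0$.
\begin{itemize}
\item[(i)] If $\alpha>1$ or $\rho\ge1/2$, then
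\begin{equation}\label{survival}
\PP_x(T_0>t)=\frac{\sqrt\alpha}{\pi}S(\alpha\hr)\int_0^\infty e^{-t\lambda^\alpha}F(\lambda x)\,\frac{\dd\lambda}{\lambda}.
\end{equation}
\item[(ii)] If $\alpha>1$ or $\rho=1/2$, then the measure $\PP_x(X_t\in\dd y,\,T_0>t)$ has the density
\begin{equation}\label{kernel}
p_t(x,y)=\frac2\pi\int_0^\infty e^{-t\lambda^\alpha}F(\lambda x)\hat F(\lambda y)\,\dd\lambda,\qquad y>0,
\end{equation}
which is jointly continuous in $t,x,y>0$.
\end{itemize}
\end{theorem}

The operator form of the expansion involves the transforms
\[
\Pi u(\lambda)=\sqrt{2/\pi}\int_0^\infty F(\lambda x)u(x)\,\dd x,\qquad
\hat\Pi u(\lambda)=\sqrt{2/\pi}\int_0^\infty \hat F(\lambda x)u(x)\,\dd x
\]
and the following test functions, on which both integrals converge absolutely.

\begin{definition}
Let $\zeta=\frac\pi2\min(1,1/\alpha)$. The space $\cH$ consists of the functions $u$ that are analytic for $|\arg x|<\zeta$ and real on $(0,\infty)$, and that in every smaller sector $|\arg x|\le\zeta-\epsilon$ are bounded and satisfy $u(x)=O(|x|^{-\delta|x|})$ at infinity for some $\delta=\delta(\epsilon)>0$.
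\end{definition}

This space contains $(1+x)^{-x}$. It is preserved by dilations and by multiplication by $e^{-tx^\alpha}$.

\begin{theorem}\label{thm2}
Let $(\alpha,\rho)\in\cA$ and $\rho\ge1/2$.
\begin{itemize}
\item[(i)] $\Pi$ extends to a bounded self-adjoint operator on $L^2$. The operator $\hat\Pi:\cH\to L^2$ is symmetric and has dense range, and $\Pi\hat\Pi u=u$ for $u\in\cH$.
\item[(ii)] For $u\in\cH$ and $t>0$ we have $P_tu=\Pi e^{-t\lambda^\alpha}\hat\Pi u$ and $\Pi\hat P_t\hat\Pi u=e^{-t\lambda^\alpha}u$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $(\alpha,\rho)\in\cA$, $\rho\ge1/2$ and $t>0$.
\begin{itemize}
\item[(i)] For all $\lambda,x>0$ we have $\E_x[F(\lambda X_t);\,T_0>t]=e^{-t\lambda^\alpha}F(\lambda x)$.
\item[(ii)] For $u\in\cH$ we have $\hat P_t\hat\Pi u=\hat\Pi e^{-t\lambda^\alpha}u$.
\end{itemize}
\end{corollary}

The last statement gives the two classical transforms of $F$.

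\begin{theorem}\label{thm3}
Let $(\alpha,\rho)\in\cA$.
\begin{itemize}
\item[(i)] For $z>\max(0,\cos(\pi\rho))$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-zx}F(x)\,\dd x=\frac{\sqrt\alpha}{2}S(\alpha\rho)\,z^{-(1+\alpha\hr)/2}\bigl|S(1+\alpha/2+\alpha\hr/2+w(z))\bigr|^2 .
\end{equation}
\item[(ii)] If $\rho\ge1/2$ and $-\alpha\hr<\re s<0$, then
\begin{equation}\label{M}
\int_0^\infty x^{s-1}F(x)\,\dd x=M(s),\qquad\text{where}\quad M(s):=\frac{\Gamma(s)S(s)}{2S(s+\alpha\hr)} .
\end{equation}
\end{itemize}
\end{theorem}

Section~\ref{sec:plan} outlines the argument and Section~\ref{sec:prelim} contains the preparatory computations. Theorems~\ref{thm3}, \ref{thm1} and~\ref{thm2} are proved, in this order, in Sections~\ref{sec:3}, \ref{sec:1} and~\ref{sec:2}. Section~\ref{sec:concl} contains closing remarks.

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\subsection{The plan of the proof}\label{sec:plan}

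We write $\cM v(s)=\int_0^\infty x^{s-1}v(x)\,\dd x$ for the Mellin transform, and $C$ for constants that may change from line to line. For every $(\alpha,\rho)\in\cA$, the function $M$ defined in \eqref{M} is analytic and has no zeros in the strip
\[
\Sigma=\{s\in\C:\ -\alpha\hr<\re s<1\},
\]
because the zero of $S$ at the origin cancels the pole of $\Gamma$. Moreover,
\begin{equation}\label{MM}
M(0)=\frac{\pi}{\sqrt\alpha\,S(\alpha\hr)},\qquad M(s)\hat M(1-s)=\frac\pi2 .
\end{equation}
The first equality follows from $S'(0)=2\pi/\sqrt\alpha$. For the second, multiply $\Gamma(s)\Gamma(1-s)=\pi/\sin(\pi s)$ by $S(s)S(1-s)=2\sin(\pi s)$ and use $S(s+\alpha\hr)S(1-s+\alpha\rho)=1$.

Both parts of Theorem~\ref{thm1} will come from the identity
\begin{equation}\label{key}
\E_x[X_t^{-s};\,T_0>t]=\frac1{M(s)}\int_0^\infty\lambda^{s-1}e^{-t\lambda^\alpha}F(\lambda x)\,\dd\lambda,\qquad s\in\Sigma .
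\end{equation}
For $\rho\ge1/2$, this is the Mellin transform in $\lambda$ of the eigenfunction equation in Corollary~\ref{cor}(i), which we prove directly. At $s=0$ it is \eqref{survival}. For $0<\re s<1$ it says, in view of \eqref{MM}, that the two sides of \eqref{kernel} have the same Mellin transform in $y$. The case $\rho<1/2$ follows by duality.

Several ideas are borrowed, although everything is proved below. Proving the eigenfunction equation first, by cancelling the jump of the Laplace transform across the negative axis, is the approach of \cite{KKMS,Kw11} in the symmetric case. The second relation in \eqref{MM} is the classical criterion for a pair of Fourier kernels \cite[Chapter VIII]{Titchmarsh}, and Mellin multipliers are the main tool of \cite{PS,PZ}. Lemma~\ref{lem:m} amounts to a known integral of the double sine function \cite{FKV,PT}, which we derive by the standard combination of a recurrence with Liouville's theorem. From \cite{KK} we take the residue and jump computations of Lemma~\ref{lem:f}, the rotation of the ray in Lemma~\ref{lem:Pi}, and the density argument of Section~\ref{sec:2}. The contribution of this note is the route through \eqref{key}.

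\subsection{Preliminary results}\label{sec:prelim}

We work in the cut plane $\{z\ne0:|\arg z|\le\pi\}$, with the two edges of the cut kept distinct. Put $K=\frac{\sqrt\alpha}2S(\alpha\rho)>0$ and
\begin{equation}\label{f}
f(z)=\frac{K\,z^{-(1+\alpha\hr)/2}}{S(\alpha\rho/2+w(z))\,S(\alpha\rho/2-w(z))}.
\end{equation}
Then $f(\bar z)=\overline{f(z)}$. By the reflection formula \eqref{refl}, for $z>0$ the value $f(z)$ is positive and equals the right-hand side of \eqref{laplace}.

\begin{lemma}\label{lem:f}
\begin{itemize}
\item[(i)] The only singularities of $f$ in the cut plane are simple poles at $e^{\pm\pi\ii\rho}$, with residues $\pm e^{\pm\ii\vartheta}/(2\ii)$.
\item[(ii)] Outside any neighbourhood of the poles, $|f(z)|\le C\min(1,|z|^{-1-\alpha\hr})$. Also, $g(u)\le C\min(u^\alpha,u^{-1-\alpha\hr})$.
\item[(iii)] For $u>0$ we have $f(e^{\pi\ii}u)=Kg(u)\,(u^{-\alpha}-e^{-\pi\ii\alpha\hr})$.
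\end{itemize}
\end{lemma}

\begin{proof}
Let $a=-\alpha\hr/2$. The arguments of $S$ in \eqref{f} have real parts in $[a,\alpha]$, and $a>-\min(1,\alpha)$. So the denominator vanishes only when one of these arguments is $0$, that is, at $z=e^{\pm\pi\ii\rho}$. At $z=e^{\pi\ii\rho}$ its derivative is $S'(0)w'(z)S(\alpha\rho)=2\ii K/z$, so the residue is $z^{(1-\alpha\hr)/2}/(2\ii)=e^{\ii\vartheta}/(2\ii)$. Conjugation gives the other residue, and (i) follows. Part (ii) follows from \eqref{asym2} with $b=\alpha\rho/2$ and with $b=1+\alpha+\alpha\hr/2$.

For (iii), write $w=w(u)$, which is purely imaginary. We have $w(e^{\pi\ii}u)=w-\alpha/2$ and $e^{-\pi\ii w}=u^{\alpha/2}$. By \eqref{shift},
\[
f(e^{\pi\ii}u)=\frac{-\ii Ke^{\pi\ii a}u^{a-1/2}}{S(a+w)S(a+\alpha-w)}
=\frac{-\ii Ke^{\pi\ii a}u^{a-1/2}\cdot2\sin(\pi(a-w))}{|S(a+w)|^2}.
\]
Now substitute $2\sin(\pi(a-w))=\ii(e^{-\pi\ii a}u^{-\alpha/2}-e^{\pi\ii a}u^{\alpha/2})$ and note that, by \eqref{refl}, $g(u)=u^{a-1/2+\alpha/2}/|S(a+w)|^2$.
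\end{proof}

It is convenient to treat the two terms of \eqref{F} together. Let $u_\pm=-e^{\pm\pi\ii\rho}=e^{\mp\pi\ii\hr}$, and define a complex measure on $(0,\infty)\cup\{u_+,u_-\}$ by
\[
\mu(\dd u)=\frac{e^{\ii\vartheta}}{2\ii}\delta_{u_+}(\dd u)-\frac{e^{-\ii\vartheta}}{2\ii}\delta_{u_-}(\dd u)+\frac{\sqrt\alpha}{4\pi}S(-\alpha\hr)\,g(u)\,\dd u .
\]
Then
\begin{equation}\label{Fmu}
F(x)=\int e^{-ux}\mu(\dd u),\qquad\text{and}\qquad \int|u|^p\,|\mu|(\dd u)<\infty\quad\text{for }-1\le p<\alpha\hr .
\end{equation}

The next lemma is used twice: it gives the recurrence for the Mellin transform, and it gives the eigenfunction equation.

\begin{lemma}\label{lem:h}
For $0\le\arg z\le\pi$ let $h(z)=(e^{-\pi\ii\alpha\rho}z^\alpha-1)f(z)$. Then $h$ has no poles, satisfies $|h(z)|\le C\min(1,|z|^{\alpha\rho-1})$, and is real on $(-\infty,0)$. It extends to a bounded analytic function on $\C\setminus[0,\infty)$ with
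\[
h(\ii\xi)=(\Psi(\xi)-1)f(\ii\xi),\qquad\xi\in\R\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
The first factor cancels the pole at $e^{\pi\ii\rho}$, and the bound follows from Lemma~\ref{lem:f}(ii). By Lemma~\ref{lem:f}(iii),
\[
h(e^{\pi\ii}u)=-Kg(u)u^{-\alpha}\,|1-e^{\pi\ii\alpha\hr}u^\alpha|^2\in\R .
\]
The extension is given by Schwarz reflection, and it is bounded because $\alpha\rho\le1$. The last formula holds for $\xi>0$ by the definition of $\Psi$, and for $\xi<0$ by conjugation.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
By Lemma~\ref{lem:f}(iii) and \eqref{shift},
\[
-\frac1\pi\im f(e^{\pi\ii}u)=-\frac K\pi\sin(\pi\alpha\hr)g(u)=\frac{\sqrt\alpha}{4\pi}S(-\alpha\hr)g(u).
\]
Apply Cauchy's formula to $f$ on a keyhole contour around the cut. The two circles contribute nothing in the limit, by Lemma~\ref{lem:f}(ii). The poles give the atoms of $\mu$ and the cut gives its density, so
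\begin{equation}\label{stieltjes}
f(z)=\int\frac{\mu(\dd u)}{z+u},\qquad z>0 .
\end{equation}
For $z>\max(0,\cos(\pi\rho))$, the right-hand side is the Laplace transform of $F$, by \eqref{Fmu}.
\end{proof}

Since $zf(z)\to0$ as $z\to+\infty$, formula \eqref{stieltjes} shows that $F(0)=\int\mu(\dd u)=0$. Hence $F(x)=\int(e^{-ux}-1)\mu(\dd u)$, and \eqref{Fmu} gives
\begin{equation}\label{F0}
F(x)=O(x^p)\quad\text{as }x\to0^+,\qquad\text{for every }p<\alpha\hr .
\end{equation}

\begin{lemma}\label{lem:m}
For $(\alpha,\rho)\in\cA$ and $s\in\Sigma\setminus\{0\}$ we have $\Gamma(s)\int u^{-s}\mu(\dd u)=M(s)$.
\end{lemma}

\begin{proof}
Let $m(s)=\int u^{-s}\mu(\dd u)$ and $m_0(s)=S(s)/(2S(s+\alpha\hr))$. We must show that $m=m_0$. Consider
\begin{equation}\label{J}
J(s):=\int_0^\infty z^{-s}f(z)\,\dd z=\frac{\pi\,m(s)}{\sin(\pi s)},\qquad
J_0(s):=\frac{\pi S(s+\alpha)}{S(s+\alpha\hr)}=\frac{\pi\,m_0(s)}{\sin(\pi s)} .
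\end{equation}
The identity for $J$ follows from \eqref{stieltjes} and Euler's integral when $0<\re s<1$, and extends by analytic continuation. The identity for $J_0$ follows from \eqref{shift}. Both $J$ and $J_0$ are analytic in $\Sigma$ and positive on $\Sigma\cap\R$, and $J_0$ has no zeros in $\Sigma$.

If $\alpha\rho=1$, then $S(\frac12+w)S(\frac12-w)=2\cos(\pi w)$ gives $f(z)=\alpha/(2+2z^\alpha)$. In this case $J(s)$ and $J_0(s)$ both equal $\pi/(2\sin(\pi(1-s)/\alpha))$.

Suppose that $\alpha\rho<1$, so that $\Sigma$ has width greater than $\alpha$. For real $s\in(\alpha\rho,1)$, Lemma~\ref{lem:h} and Cauchy's theorem in the upper half-plane give $\int_\R z^{-s}h(z)\,\dd z=0$, that is,
\[
e^{-\pi\ii\alpha\rho}J(s-\alpha)-J(s)+e^{-\pi\ii s}\int_0^\infty u^{-s}h(-u)\,\dd u=0 .
\]
The last integral is real. Multiplying by $e^{\pi\ii s}$ and taking imaginary parts, we get
\[
\sin(\pi(s-\alpha\rho))\,J(s-\alpha)=\sin(\pi s)\,J(s).
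\]
By \eqref{shift}, $J_0$ satisfies the same recurrence. Therefore $R=J/J_0=m/m_0$ extends to an entire function of period $\alpha$.

Let $|\im s|\to\infty$ in a closed substrip of $\Sigma$ of width $\alpha$. One atom of $\mu$ contributes to $m(s)$ a term of modulus $\frac12e^{\pi\hr|\im s|}$, and the rest of $\mu$ contributes $O(1)$. By \eqref{asym}, also $|m_0(s)|\sim\frac12e^{\pi\hr|\im s|}$. Thus $|R|\to1$ uniformly, and by Liouville's theorem $R$ is a constant of modulus one. It is positive on $\Sigma\cap\R$, so $R=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
If $\rho\ge1/2$, then $\re u\ge0$ on the support of $\mu$. For such $u\neq0$ and $-1<\re s<0$ we have $\int_0^\infty x^{s-1}(e^{-ux}-1)\,\dd x=\Gamma(s)u^{-s}$, and the integral of the modulus is at most $C|u|^{-\re s}$. Integrate against $\mu$ and apply Lemma~\ref{lem:m}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:1}

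We begin with the eigenfunction equation.

\begin{proof}[Proof of Corollary \ref{cor}(i)]
By scaling we may take $\lambda=1$. Extend $F$ by zero to $(-\infty,0)$. Since $\rho\ge1/2$ and $F(0)=0$, it is then bounded and continuous on $\R$. Put $\tau=\min(t,T_0)$ and
\[
A(z)=\E_x\int_0^\tau e^{r+zX_r}\,\dd r,\qquad \re z\le0 .
\]
As $X_r>0$ for $r<\tau$, the function $A$ is bounded and continuous, and it is analytic for $\re z<0$. For real $\xi$, the process
\[
e^{r+\ii\xi X_r}-(1-\Psi(\xi))\int_0^re^{q+\ii\xi X_q}\,\dd q,\qquad 0\le r\le t,
\]
is a bounded martingale. Stopping it at $\tau$ gives
\begin{equation}\label{wald}
B(\xi):=\E_x[e^{\tau+\ii\xi X_\tau}]-e^{\ii\xi x}=(1-\Psi(\xi))A(\ii\xi).
\end{equation}

Let $0<\delta<1$. By Theorem~\ref{thm3}(i), continued analytically to $\re z>0$, the Fourier transform of $e^{-\delta y}F(y)$ is the integrable function $f(\delta+\ii\xi)$. So $e^{-\delta y}F(y)=\frac1{2\pi}\int_\R e^{\ii\xi y}f(\delta+\ii\xi)\,\dd\xi$ for all real $y$, and by Fubini's theorem
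\[
\E_x[e^{\tau-\delta X_\tau}F(X_\tau)]-e^{-\delta x}F(x)=\frac1{2\pi}\int_\R f(\delta+\ii\xi)B(\xi)\,\dd\xi .
\]
The integrand is at most $C(1+|\xi|)^{-1-\alpha\hr}$ in modulus, uniformly in $\delta$. Indeed, $B$ is bounded by its definition, and Lemma~\ref{lem:f}(ii) applies away from the poles. The poles matter only if $\rho=1/2$. In that case, near $\xi=\pm1$, we have $|f(\delta+\ii\xi)|\le C/|\xi\mp1|$, while $|B(\xi)|\le C|\xi\mp1|$ by \eqref{wald}. Letting $\delta\to0$ and using \eqref{wald} and Lemma~\ref{lem:h}, we obtain
\[
\E_x[e^\tau F(X_\tau)]-F(x)=-\frac1{2\pi}\int_\R h(\ii\xi)A(\ii\xi)\,\dd\xi,
\]
where the integral converges absolutely.

The function $hA$ is bounded and analytic in the left half-plane, and continuous up to the boundary except possibly at $0$. By Cauchy's theorem, the integral of $h(z)A(z)(1-\epsilon z)^{-2}$ over $\ii\R$ vanishes for every $\epsilon>0$. Letting $\epsilon\to0$ shows that $\E_x[e^\tau F(X_\tau)]=F(x)$. Finally, $F(X_\tau)=0$ on $\{T_0\le t\}$, so this reads $e^tP_tF(x)=F(x)$.
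\end{proof}

When $F$ grows exponentially it has no Mellin transform. The next lemma shows that $\Pi$ nevertheless acts on suitable functions as if $M$ were that transform.

\begin{lemma}\label{lem:Pi}
Let $(\alpha,\rho)\in\cA$. Suppose that either $v\in\cH$, or $\rho=1/2$ and $v$ is integrable and of bounded variation on $(0,\infty)$. Then $|\Pi v(y)|\le C/(1+y)$ and
\[
\cM\Pi v(s)=\sqrt{2/\pi}\,M(s)\,\cM v(1-s),\qquad 0<\re s<1 .
\]
The same holds for $\hat\Pi$, with $\hat M$ in place of $M$.
\end{lemma}

\begin{proof}
The hypothesis is symmetric in $\rho$ and $\hr$, so it suffices to consider $\Pi$. Let $\theta=\pi\max(\rho,\hr)$. The Laplace transform $V(z)=\int_0^\infty e^{-z\lambda}v(\lambda)\,\dd\lambda$ converges absolutely and is continuous in the sector $|\arg z|\le\theta$, and it is analytic in the interior. We claim that in this sector
\begin{equation}\label{V}
|V(z)|\le C/(1+|z|).
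\end{equation}
Under the second hypothesis the sector is a half-plane, and \eqref{V} follows by integration by parts. Suppose that $v\in\cH$. We have $\theta<\pi/2+\zeta$, because $\theta<\pi$ if $\alpha\le1$ and $\theta\le\pi/\alpha$ if $\alpha>1$. Fix $\beta\in(0,\zeta)$ with $\theta-\beta<\pi/2$. Since $v$ decays faster than any exponential, we may rotate the ray of integration to $\arg\lambda=-(\beta/\theta)\arg z$. On the new ray $\re(z\lambda)\ge|z\lambda|\cos(\theta-\beta)$, and $v$ is bounded and integrable there, uniformly in $z$. This proves \eqref{V}.

By \eqref{V} we may rotate the ray in the following integral. For $u\ne0$ in the sector and $0<\re s<1$,
\begin{equation}\label{rot}
\int_0^\infty y^{s-1}V(uy)\,\dd y=u^{-s}\int_0^\infty z^{s-1}V(z)\,\dd z=u^{-s}\,\Gamma(s)\,\cM v(1-s).
\end{equation}
The sector contains the support of $\mu$, and \eqref{Fmu} gives $\Pi v(y)=\sqrt{2/\pi}\int V(uy)\,\mu(\dd u)$. Here $|V(uy)|\le C(1+|u|^{-1})/(1+y)$ by \eqref{V}, and $1+|u|^{-1}$ is $|\mu|$-integrable. This proves the bound on $\Pi v$ and allows us to integrate \eqref{rot} against $\mu$. Lemma~\ref{lem:m} completes the proof.
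\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $t,x>0$, assume that $\alpha>1$ or $\rho\ge1/2$, and put
\[
v(\lambda)=e^{-t\lambda^\alpha}F(\lambda x),\qquad N(s)=\int_0^\infty y^{-s}p_t(x,y)\,\dd y .
\]
By \eqref{F0} and fact (a), $\cM v$ and $N$ are analytic in $\Sigma$. So the identity \eqref{key}, which reads $N=\cM v/M$, holds in all of $\Sigma$ as soon as it holds on one vertical line. At $s=0$ it gives \eqref{survival}, by \eqref{MM}.

If $\alpha>1$ or $\rho=1/2$, then $v$ satisfies the hypothesis of Lemma~\ref{lem:Pi}. Indeed, $F$ is analytic in the right half-plane with $|F(z)|\le Ce^{|z|}$, so $v\in\cH$ when $\alpha>1$. When $\rho=1/2$, $F$ is a sine plus a bounded monotone function, so $v$ is integrable and of bounded variation. Let $k_t(x,y)=\sqrt{2/\pi}\,\hat\Pi v(y)$ denote the right-hand side of \eqref{kernel}; it is jointly continuous by dominated convergence. Lemma~\ref{lem:Pi} and \eqref{MM} give
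\[
\int_0^\infty y^{-s}k_t(x,y)\,\dd y=\frac2\pi\hat M(1-s)\,\cM v(s)=\frac{\cM v(s)}{M(s)},\qquad0<\re s<1 .
\]
By the uniqueness of Mellin transforms, \emph{\eqref{kernel} is equivalent to \eqref{key} whenever $\alpha>1$ or $\rho=1/2$}. It therefore remains to prove \eqref{key} when $\rho\ge1/2$, and \eqref{kernel} when $\alpha>1$ and $\rho<1/2$.

\smallskip
\emph{The case $\rho\ge1/2$.} Corollary~\ref{cor}(i) states that
\[
\int_0^\infty p_t(x,y)F(\lambda y)\,\dd y=v(\lambda).
\]
Multiply by $\lambda^{s-1}$, where $-\alpha\hr<\re s<0$, and integrate over $\lambda>0$. Fubini's theorem applies by \eqref{F0} and fact (a). Theorem~\ref{thm3}(ii) then gives $M(s)N(s)=\cM v(s)$, which is \eqref{key}.

\smallskip
\emph{The case $\alpha>1$, $\rho<1/2$.} By the previous case, $\hat P_t$ has the kernel $\hat k_t(y,x)=k_t(x,y)$. Let $u$ be continuous with compact support in $(0,\infty)$. By fact (b), $P_tu$ agrees almost everywhere with the continuous function $U(x)=\int_0^\infty k_t(x,y)u(y)\,\dd y$, which is therefore bounded. Since $P_r$ has a density, $P_{t+r}u(x)=P_rU(x)$ for every $x>0$ and $r>0$. Letting $r\to0^+$ and using the right-continuity of the paths, we get $P_tu(x)=U(x)$ for every $x>0$. This is \eqref{kernel}.
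\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:2}

\begin{proof}[Proof of Theorem \ref{thm2} and Corollary \ref{cor}(ii)]
Since $g$ is bounded and integrable, the last term of \eqref{F} is $O(1/(1+x))$. So is the first term if $\rho>1/2$. If $|\kappa(x)|\le C/(1+x)$, then by Minkowski's inequality the kernel $\kappa(\lambda x)$ defines an operator on $L^2$ of norm at most $\int_0^\infty x^{-1/2}|\kappa(x)|\,\dd x<\infty$. If $\rho=1/2$, the first term of \eqref{F} is $\sin(x+\vartheta)$, which defines a bounded operator by Plancherel's theorem. Thus $\Pi$ extends from $L^1\cap L^2$ to a bounded operator on $L^2$. It is self-adjoint because its kernel is real and symmetric.

We use Parseval's formula for the Mellin transform of real functions in $L^2$:
\[
(u,v)=\frac1{2\pi\ii}\int_{1/2+\ii\R}\cM u(s)\,\cM v(1-s)\,\dd s .
\]
By Lemma~\ref{lem:Pi}, both $\cH$ and $\hat\Pi\cH$ are non-zero, dilation-invariant spaces of functions that are $O(1/(1+x))$. Any such space is dense in $L^2$. To see this, let $u\ne0$ belong to it and let $v$ be orthogonal to all dilations of $u$. By Parseval's formula, the Fourier transform of $\cM u(s)\cM v(1-s)$ along the line $\re s=1/2$ vanishes. The function $\cM u$ is analytic for $0<\re s<1$ and not identically zero, so $v=0$.

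For $u,v\in\cH$, Parseval's formula, Lemma~\ref{lem:Pi} and \eqref{MM} give
\[
(\hat\Pi u,v)=(u,\hat\Pi v),\qquad(\hat\Pi u,\Pi v)=(u,v).
\]
The first identity says that $\hat\Pi$ is symmetric, and the second gives $\Pi\hat\Pi u=u$. This proves part (i). It also shows that the self-adjoint operator $\Pi$ has dense range and so is injective.

Corollary~\ref{cor}(i) and Fubini's theorem give $P_t\Pi=\Pi e^{-t\lambda^\alpha}$ on $L^1\cap L^2$, and hence on $L^2$. Taking adjoints, we get $\Pi\hat P_t=e^{-t\lambda^\alpha}\Pi$. Applying these two identities to $\hat\Pi u$ proves part (ii). Finally, $\Pi$ maps both sides of the identity in Corollary~\ref{cor}(ii) to $e^{-t\lambda^\alpha}u$, so they are equal.
\end{proof}

\section{Conclusion}\label{sec:concl}

The proof rests on the fact that $(\Psi(\xi)-1)f(\ii\xi)$ is the boundary value of a bounded analytic function in the left half-plane (Lemma~\ref{lem:h}). Integrated against the stopped exponential martingale, this function gives the eigenfunction equation. Integrated against powers, it gives the Mellin multiplier. Self-similarity then turns these two facts into \eqref{key}, and the exponential growth of $\hat F$ has to be handled only once, in Lemma~\ref{lem:Pi}.

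The identity \eqref{key} holds under the hypothesis of Theorem~\ref{thm1}(i). It therefore determines the transition density, through its Mellin transform, also in the range $\alpha\le1$, $\rho>1/2$, where the integral in \eqref{kernel} need not converge.

\appendix
\numberwithin{equation}{section}
\section{The double sine function}\label{app}

For $0<\re z<1+\alpha$, the function $S(z)=S_2(z;\alpha)$ is defined by
\[
\ln S(z)=\int_0^\infty\left(\frac{\sinh((2z-1-\alpha)r)}{\sinh(r)\sinh(\alpha r)}-\frac{2z-1-\alpha}{\alpha r}\right)\frac{\dd r}{2r}.
\]
In particular, it is positive on $(0,1+\alpha)$. The following properties are standard; see \cite{KuKo,Ruijsenaars}.

The function $S$ extends meromorphically to $\C$, with $S(\bar z)=\overline{S(z)}$. Its zeros are the points $-m-n\alpha$ with integers $m,n\ge0$, and its poles are the points $m+n\alpha$ with integers $m,n\ge1$. It satisfies
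\begin{gather}
S(z+1)=\frac{S(z)}{2\sin(\pi z/\alpha)},\qquad S(z+\alpha)=\frac{S(z)}{2\sin(\pi z)},\label{shift}\\
S(z)S(1+\alpha-z)=1,\qquad S(1)=\sqrt\alpha .\label{refl}
\end{gather}
Consequently $S'(0)=2\pi/\sqrt\alpha$ and $S(z)S(1-z)=2\sin(\pi z)$. Finally,
\begin{equation}\label{asym}
|S(c+\ii y)|\sim e^{\pi|y|(1+\alpha-2c)/(2\alpha)}\qquad\text{as }|y|\to\infty,
\end{equation}
uniformly for $c$ in compact subsets of $\R$. It follows that for real $b$,
\begin{equation}\label{asym2}
|S(b+w(z))\,S(b-w(z))|\sim\max(|z|,|z|^{-1})^{(1+\alpha)/2-b}\qquad\text{as }|z|\to0\text{ or }\infty,
\end{equation}
uniformly in $|\arg z|\le\pi$.

\end{document}
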